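\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title{Simple proper Bol loops from pairs of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
G.~P.~Nagy proved that suitable exact factorizations of almost simple groups,
finite or infinite, give simple Bol loops which are not Moufang. We prove his
theorem from the definitions by a few computations with cosets. In particular,
one substitution into the right Bol identity replaces the structure theory of
simple Moufang loops.
\end{abstract}

\section{Preliminaries}

A \emph{loop} is a set with a binary operation and a unit element $1$, such that
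any two of the terms in $xy=z$ can be prescribed and then determine the third
uniquely. Its \emph{normal subloops} are the kernels of its homomorphisms. A
loop $Q\neq 1$ is \emph{simple} if these are just $1$ and $Q$. The \emph{left}
and \emph{right Bol identities} are
\[ x(y(xz))=(x(yx))z \qquad\mbox{and}\qquad ((xy)z)y=x((yz)y). \]
By a \emph{Bol loop} we mean a loop satisfying the first one. It is
\emph{Moufang} if the second holds as well, and \emph{proper} otherwise. In a
group $X$ we write $[x,y]=xyx^{-1}y^{-1}$, and $X'$ is the commutator subgroup.
Groups and loops may be infinite.

Whether a finite proper Bol loop can be simple was a long-standing question.
G.~P.~Nagy \cite{Nagy} answered it by attaching a Bol loop to an exact
factorization of a group. His main result, \cite[Theorem 3.6]{Nagy}, is Theorem
\ref{th:main} below. K.~W.~Johnson and J.~D.~H.~Smith \cite{JS} later gave a
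direct treatment of the construction in terms of matched pairs of groups.

Nagy obtains the loop from a loop folder, determines its left multiplication
group, and studies the normal subgroups of this group which are invariant under
a certain involutory automorphism. To exclude the Moufang case he uses
\cite[Theorem 4.3]{NV}, by which every nonassociative simple Moufang loop has a
simple multiplication group.

Our proof consists of Propositions \ref{pr:bol} and \ref{pr:proper} and Lemma
\ref{lm:kernel}, and it quotes no result on loops. The main saving is
Proposition \ref{pr:proper}, which excludes the Moufang case directly, without
any simplicity assumption. For simplicity we keep Nagy's idea of using the
transitive action of the direct square of the socle. We need neither folders,
nor the determination of the left multiplication group, nor the involutory
automorphism. Only the opening of \cite{JS} was available for comparison, and we
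claim no priority for an explicit description of the loop.

\section{Bol loops on exactly factorized groups}

\begin{definition}
An \emph{exact factorization triple} $\mathcal T=(X,A,B)$ consists of a group
$X$ and subgroups $A,B$ with $X=AB$ and $A\cap B=1$. It is \emph{faithful} if
neither $A$ nor $B$ contains a nontrivial normal subgroup of $X$.
\end{definition}

Fix such a triple, faithful or not. Taking inverses gives $X=BA$. So the left
cosets of $A$ are the sets $bA$ with $b\in B$, and the right cosets of $B$ are
the sets $Ba$ with $a\in A$. Since $bA\cap Ba=b(A\cap B)a=\{ba\}$, we have
\begin{equation} \label{eq:grid}
|uA\cap Bv|=1 \qquad\mbox{for all } u,v\in X.
\end{equation}
Thus an element $z$ is specified by choosing its two cosets $zA$ and $Bz$.

\begin{definition}
We denote by $Q_{\mathcal T}$ the set $X$ with the operation $\circ$ given by
\begin{equation} \label{eq:def}
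(x\circ y)A=xyA, \qquad B(x\circ y)=Byx.
\end{equation}
\end{definition}

This is the loop of \cite{Nagy}. There, the elements are the pairs
$s_x=(x,x^{-1})\in X\times X$, and the product of $s_x$ and $s_y$ is the pair
$s_z$ lying in $s_xs_y(A\times B)$. This condition says that $z\in xyA\cap Byx$,
that is, $z=x\circ y$.

\begin{proposition} \label{pr:bol}
$Q_{\mathcal T}$ is a Bol loop.
\end{proposition}
\begin{proof}
By \eqref{eq:def}, the element $1$ is a unit, and $x\circ y=z$ is equivalent to
each of
\[ y\in x^{-1}zA\cap Bzx^{-1}, \qquad yxy\in yzA\cap Bzy. \]
By \eqref{eq:grid}, the first condition has a unique solution $y$ for given
$x,z$, and the second has a unique solution $x$ for given $y,z$. Hence
$Q_{\mathcal T}$ is a loop.

The two cosets of $x\circ(y\circ(x\circ z))$ are $xyxzA$ and $Bzxyx$, so
\[ x\circ(y\circ(x\circ z))=(xyx)\circ z. \]
The case $z=1$ gives $xyx=x\circ(y\circ x)$, and the left Bol identity follows.
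\end{proof}

\begin{proposition} \label{pr:proper}
If $\mathcal T$ is faithful and $X\neq 1$, then $Q_{\mathcal T}$ is proper.
\end{proposition}
\begin{proof}
Suppose that the right Bol identity holds, and let $a\in A$, $b\in B$. Then
\[ ((b\circ a)\circ z)\circ a=b\circ((a\circ z)\circ a)
\qquad\mbox{for all } z\in X. \]
Take the left $A$-coset of each side. Since $(w\circ a)A=wA$ for every $w$, we
get
\[ (b\circ a)zA=bazA \qquad\mbox{for all } z\in X. \]
So $(ba)^{-1}(b\circ a)$ lies in $\bigcap_z zAz^{-1}$, which is trivial by
faithfulness. Thus $b\circ a=ba$. Taking right $B$-cosets gives $Bab=Ba$, that
is, $aba^{-1}\in B$. As $a,b$ were arbitrary, $B$ is normal in $X=AB$. Hence
$B=1$ and $A=X$, contrary to faithfulness.
\end{proof}

\section{Normal subloops and simplicity}

\begin{lemma} \label{lm:kernel}
Let $\mathcal T=(X,A,B)$ be an exact factorization triple and $K$ a normal
subloop of $Q_{\mathcal T}$. Then $X$ has a normal subgroup $N$ such that
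\[ [k,t]\in N \mbox{ for all } k\in K,\ t\in X', \qquad\mbox{and}\qquad
NA\cap NB\subseteq K. \]
\end{lemma}
\begin{proof}
By \eqref{eq:grid}, the usual actions on cosets define an action of $X\times X$
on the set $X$, where $(u,v)\cdot x$ is the element with cosets $uxA$ and
$Bxv^{-1}$. Note that $s_y\cdot x=y\circ x$. Let $f$ be a loop homomorphism with
kernel $K$, and consider the subgroup\footnote{Such subgroups are a classical
tool; compare \cite[Lemma 1.1]{KK} and \cite[Lemma 2.2]{Nagy}.}
\[ M=\{g\in X\times X \mid f(g\cdot x)=f(x) \mbox{ for all } x\in X\}. \]
It contains $s_k$ for every $k\in K$. It is normalized by every $s_y$, because
$s_y^{-1}=s_{y^{-1}}$ and
\[ f(s_yms_y^{-1}\cdot x)=f(y)f(ms_y^{-1}\cdot x)=f(y)f(s_y^{-1}\cdot x)=f(x)
\qquad (m\in M). \]
In particular, $\{n\mid (n,1)\in M\}$ and $\{n\mid (1,n)\in M\}$ are normal
subgroups of $X$. Let $N$ be their intersection. The identities
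\[ s_xs_ys_{yx}^{-1}=([x,y],1), \qquad s_x^{-1}s_y^{-1}s_{yx}=(1,[x,y]) \]
show that $X'\times X'$ normalizes $M$. Hence, for $k\in K$ and $t\in X'$, both
\[ [s_k,(t,1)]=([k,t],1) \qquad\mbox{and}\qquad [s_k^{-1},(1,t)]=(1,[k,t]) \]
lie in $M$, so $[k,t]\in N$. Finally, the orbit of $1$ under $N\times N$ is
$NA\cap BN=NA\cap NB$. It is contained in $K$ because $N\times N\leq M$.
\end{proof}

A group $X$ is \emph{almost simple with socle} $T$ if $T\leq X\leq\Aut(T)$,
where $T$ is a nonabelian simple group, identified with its group of inner
automorphisms. Then $T\lhd X$, $C_X(T)=1$ and $T=T'\leq X'$.

\begin{theorem}[Nagy] \label{th:main}
Let $\mathcal T=(X,A,B)$ be a faithful exact factorization triple, where $X$ is
almost simple with socle $T$ and $TA=TB=X$. Then the loop $Q_{\mathcal T}$ is a
simple proper Bol loop.
\end{theorem}
\begin{proof}
It is a proper Bol loop by Propositions \ref{pr:bol} and \ref{pr:proper}. Let
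$K$ be a normal subloop containing some $k\neq 1$, and take $N$ from Lemma
\ref{lm:kernel}. Choose $t\in T$ which does not commute with $k$ in $X$. Then
$1\neq[k,t]\in N\cap T$, so $T\leq N$ because $T$ is simple. Therefore
$K\supseteq TA\cap TB=X$.
\end{proof}

\section{Some classes of examples}

The proof of the theorem is complete. We now show that the same lemma also
handles the two examples in \cite{Nagy} which come from solvable groups. The
hypotheses of the next criterion resemble ones that we recall from Nagy's later
work (see \cite{Remarks}), and we do not claim it as new.

\begin{proposition} \label{pr:qp}
Let $\mathcal T=(X,A,B)$ be a faithful exact factorization triple with $X\neq 1$
and $C_X(X')=1$. Assume that $NB=X$ for every nontrivial normal subgroup $N$ of
$X$. Then the proper Bol loop $Q_{\mathcal T}$ is simple if and only if the
normal closure of $A$ is $X$.
\end{proposition}
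\begin{proof}
Let $D$ be the normal closure of $A$. Faithfulness gives $A\neq 1$, so
$D\neq 1$. By \eqref{eq:def}, the map $x\mapsto xD$ is a homomorphism
$Q_{\mathcal T}\to X/D$ with kernel $D$. Thus simplicity implies $D=X$.

Conversely, let $D=X$, let $K\neq 1$ be a normal subloop, and take $N$ from Lemma
\ref{lm:kernel}. As $C_X(X')=1$, we have $N\neq 1$. Hence $NB=X$ and
$NA\subseteq K$. By the lemma, the image $\bar A$ of $A$ in $\bar X=X/N$
centralizes $\bar X'$. The conjugates of $\bar A$ generate $\bar X$, so $\bar X'$
is central and $\bar X=\bar A\bar X'$. Consequently $\bar A$ is normal in
$\bar X$, and so equals $\bar X$. This gives $K\supseteq NA=X$.
\end{proof}

The factorizations in the following examples are taken from \cite{Nagy}.

\medskip\noindent\textbf{Example I:} Theorem \ref{th:main} applies to every exact
factorization of a nonabelian simple group into two nontrivial subgroups. For
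$X=PSL(n,2)$ with $n\geq 3$, one may take a Singer subgroup and a point
stabilizer. For $X=PSL_2(\mathbb R)$, one may take the rotation subgroup and the
upper triangular subgroup.

\medskip\noindent\textbf{Example II:} Let $X=S_n$ with $n\geq 4$ even, let $A$ be
generated by an $n$-cycle, and let $B=S_{n-1}$. The nontrivial normal subgroups
of $X$ are transitive and noncyclic, so the triple is faithful. The alternating
group has trivial centralizer and contains every normal subgroup other than $X$,
while an $n$-cycle is odd. By Proposition \ref{pr:qp} we get a simple proper Bol
loop of order $n!$. The case $n=4$ needs no information on Bol loops of smaller
order.

\medskip\noindent\textbf{Example III:} Let $\Sigma\leq\mathbb F_{27}^*$ have
order $13$, and let $\phi(z)=z^3$. Let $X$ be the group of the $1053$ maps
\[ z\mapsto d\,\phi^i(z)+c \qquad
(d\in\Sigma,\ i\in\mathbb F_3,\ c\in\mathbb F_{27}). \]
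Let $B$ be the stabilizer of $0$, and put
\[ A=\{z\mapsto\phi^{\Tr(c)}(z)+c \mid c\in\mathbb F_{27}\}, \]
where $\Tr:\mathbb F_{27}\to\mathbb F_3$ is the trace. Since $\Tr$ is additive
and $\phi$-invariant, $A$ is a subgroup. It acts regularly, so $(X,A,B)$ is an
exact factorization triple.

The group $V$ of translations is its own centralizer, and $\Sigma$ acts
irreducibly on it because $13$ divides neither $3-1$ nor $3^2-1$. So every
nontrivial normal subgroup of $X$ contains $V$ and is transitive. As $X/V$ is
nonabelian of order $39$, the normal subgroups of $X$ are $1$, $V$, $X'=V\Sigma$
and $X$. Moreover, $C_X(X')=C_V(\Sigma)=1$. The trace is onto, so
$A\not\leq X'$. Since $|A|=|V|$, it follows that the triple is faithful and that
$A$ has normal closure $X$. By Proposition \ref{pr:qp}, the loop is a simple
proper Bol loop of odd order $1053$. In \cite{Nagy}, a simple proper quotient is
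obtained from the Odd Order Theorem, and the simplicity of the loop itself is
left to a computer.

\end{document}
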